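\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{One boundary measurement determines a conductivity with rough interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one pair of Cauchy data determines a piecewise analytic conductivity with fractal interfaces, in every dimension $n\geq2$. The data may come from any nonconstant potential and may be taken on an arbitrarily small part of the boundary, near which the conductivity is known. The number of pieces, their shapes and their conductivities are unknown. For piecewise constant conductivities it suffices that the interfaces contain no analytic arc, which is the generic situation even for smooth interfaces. An inclusion of this kind with known contrast is identified among all compact sets with connected complement. The proofs rest on a regularity theorem for a free boundary problem with no sign condition and no a priori regularity of the boundary.
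\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Calder\'on problem; single measurement; fractal interfaces; extension domains; transmission problems; free boundaries.

\noindent\textbf{2020 MSC:} 35R30; 35R35; 35J25; 28A80.

\tableofcontents

\section{Introduction}

Our goal is to show that a single boundary measurement determines a piecewise analytic conductivity $\gamma$, provided that its interfaces are rough. The measurement is the pair of Cauchy data of one nonconstant solution of
\begin{equation}\label{E:cond}
\dv(\gamma\nabla u)=0\quad\text{in }\Omega\subset\R^n,\qquad n\geq2,
\end{equation}
on a small part of $\partial\Omega$ near which $\gamma$ is known. The interfaces need not be rectifiable. They may, for instance, be boundaries of two-sided Sobolev extension domains.

When the Cauchy data of \emph{all} solutions are available, uniqueness is classical for piecewise analytic conductivities \cite{KV}, for smooth ones \cite{SU} and for bounded ones in the plane \cite{AP}. Calder\'on's problem on extension domains is studied in \cite{CHR}.

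With one measurement, most known results concern finite-dimensional families. They cover convex polyhedral inclusions \cite{FI,BFS}, disks and balls \cite{KS1,KS2}, and nested convex polygons \cite{LT}. Very recently Harrach \cite{Har} proved that a generic current determines every piecewise polynomial conductivity on a polyhedral partition. Alberti, Sanna and Santacesaria \cite{ASS} proved that a random current determines the members of a finite-dimensional class of $W^{2,\infty}$ conductivities for $n\geq3$. Both proofs count dimensions, and the current has to avoid an exceptional set.

A different approach is due to Alessandrini and Isakov \cite{AI}. They observed that if two inclusions produce the same data, then part of the boundary of one of them solves a free boundary problem. They proved analyticity properties of this free boundary and deduced uniqueness results; see \cite{Ale} for the resulting generic uniqueness. Athanasopoulos, Caffarelli and Salsa \cite{ACS} studied the regularity of Lipschitz free boundaries for this problem. These are the works closest to ours. They treat one inclusion of known contrast, and for $n\geq3$ they require its boundary to be at least Lipschitz. The same free boundary problem appears, also under a Lipschitz or stronger hypothesis, in the study of non-scattering media \cite{CVX,KSS,KSS2}. For contrasts in the zero order term, which lead to an obstacle problem, the Lipschitz hypothesis was removed in \cite{SS}.

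Claret, Hinz, Rozanova-Pierrat and Teplyaev \cite{CHRT} developed transmission problems on two-sided extension domains and began the study of imaging in that setting. They showed that one measurement distinguishes two inclusions of known contrast if these are nested, or if both are disks. This leaves open whether one measurement can identify a fractal inclusion, such as a von Koch snowflake.

We prove that it can, and that it determines much more. Call an interface \emph{$C^1$-rough}, respectively \emph{$C^\omega$-rough}, if it has a dense set of points through which it contains no $C^1$ arc, respectively no analytic arc. Theorem \ref{T:main} states that \emph{any} nonconstant potential determines the conductivity within each of two classes:
\begin{itemize}
\item piecewise analytic conductivities with $C^1$-rough interfaces;
\item piecewise constant conductivities with $C^\omega$-rough interfaces.
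\end{itemize}
The partition is unknown, and its pieces may be nested, adjacent or infinite in number. Both classes are infinite-dimensional, and the second contains generic smooth interfaces. Theorem \ref{T:inclusion} states that a $C^\omega$-rough inclusion of known contrast is determined among all compact sets with connected complement. For Lipschitz inclusions, and in the plane, this last statement is close to the results of \cite{AI,Ale,ACS}. Without roughness Theorem \ref{T:main} is false, see Remark \ref{R:sharp}.

The proofs have two main ingredients. The first is a regularity theorem for the free boundary problem that assumes nothing about the regularity of the boundary or the sign of the solution (Theorem \ref{T:FB}). Its proof follows the improvement of flatness scheme of De Silva \cite{DS}; see \cite{DT} for a version with sign-changing components. Here the linearized problem is read off from the distributional equation, so that no Harnack inequality at the free boundary is needed. The second ingredient recovers the conductivity \emph{behind} an interface. If two different conductivities there were compatible with the same potential in front, a suitable combination of the two solutions would cross the interface with continuous gradient. Their difference would then solve the free boundary problem, and the interface could not be rough.

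In Section \ref{Sec:setting} we define the interfaces and conductivities under consideration. Section \ref{Sec:FB} treats the free boundary problem. In Section \ref{Sec:trans} we prove a local uniqueness theorem for transmission problems, and in Section \ref{Sec:imaging} we apply it to imaging. Appendix \ref{App} contains two proofs deferred from Section \ref{Sec:setting}.

\section{Conductivities with rough interfaces}\label{Sec:setting}

All functions are real valued, and analytic means real analytic. A domain is a nonempty connected open set. We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\R^n_+$. Solutions of \eqref{E:cond} are weak solutions in $H^1_{\loc}$. They are continuous, and they are analytic wherever $\gamma$ is analytic. We refer to \cite{GT} for standard elliptic estimates.

We will twice use Stampacchia's lemma \cite[Lemma II.B.1]{KSt}. Let $m\geq0$ be nondecreasing on $[r/2,r]$, let $K,a,\lambda>0$ and suppose that
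\begin{equation}\label{E:stamp}
m(s)\leq K(t-s)^{-a}m(t)^{1+\lambda},\qquad r/2\leq s<t\leq r.
\end{equation}
Then there is $c=c(K,a,\lambda)>0$ such that $m(r)\leq c\,r^{a/\lambda}$ implies $m(r/2)=0$.

\subsection{Admissible interfaces}

A relatively closed subset $E$ of an open set $O$ is \emph{non-separating} if $O'\setminus E$ is a domain for every domain $O'\subset O$. Such sets are nowhere dense, and finite unions of them are non-separating. Relatively closed sets of zero $(n-1)$-dimensional Hausdorff measure are non-separating.

Let $B$ be an open ball. We call a nonempty set $\Gamma\subset B$ an \emph{admissible interface in $B$}, with \emph{sides} $A^+$ and $A^-$, if the following hold.
\begin{enumerate}
\item[(I1)] $B$ is the disjoint union of $\Gamma$ and the open sets $A^\pm$, we have $\Gamma=B\cap\partial A^+=B\cap\partial A^-$, and $\Gamma$ has Lebesgue measure zero.
\item[(I2)] If $B'\subset B$ is a ball and $A^+\cap B'$ or $A^-\cap B'$ is the union of two disjoint open sets $G$ and $H$, then $B'\cap\overline G\cap\overline H$ is non-separating in $B'$.
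\end{enumerate}
Both conditions pass to smaller balls that meet $\Gamma$. The next result is proved in Appendix \ref{App}.

\begin{proposition}\label{P:adm}
Assume \textup{(I1)}. Then \textup{(I2)} holds if each side is either locally connected at every point of $\Gamma$, or the intersection of $B$ with an $H^1$- or $\dot H^1$-extension domain.
\end{proposition}

Thus Jordan curves of zero area, graphs of continuous functions, and boundaries of two-sided admissible domains in the sense of \cite[Section 4.1]{CHRT} are locally admissible interfaces. We use (I2) only through the following lemma. An open set is \emph{regular} if it is the interior of its closure.

\begin{lemma}\label{L:select}
Let $\Gamma$ be an admissible interface in $B$, and let $Z\subset B$ be a regular open set with $\emptyset\neq B\cap\partial Z\subset\Gamma$. Then there is a ball $B'\subset B$ which meets $\partial Z$ and in which $Z$ coincides with one of the two sides.
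\end{lemma}

\begin{proof}
Each side is the disjoint union of the open sets $G^\pm=A^\pm\cap Z$ and $H^\pm=A^\pm\setminus\overline Z$. Let $E$ be the union of the two sets $B\cap\overline{G^\pm}\cap\overline{H^\pm}$. By (I2), $B\setminus E$ is connected and dense in $B$. It meets the nonempty open sets $Z$ and $B\setminus\overline Z$, so it contains a point $y\in\partial Z$.

In a small ball $B'$ around $y$, each side lies either in $Z$ or outside $\overline Z$. By regularity $B'$ meets both $Z$ and $B\setminus\overline Z$, so exactly one side lies in $Z$. The set $\Gamma\cap B'$ lies in the closure of the other side, hence it does not meet the open set $Z$.
\end{proof}

\subsection{Roughness}

A \emph{$C^1$ arc in a set $\Gamma$ through $x$} is a $C^1$ map $c:(-1,1)\to\Gamma$ with $c(0)=x$ and $c'(0)\neq0$. Analytic arcs are defined likewise. We call $\Gamma$ \emph{$C^1$-rough} if the points through which there is no $C^1$ arc in $\Gamma$ are dense in $\Gamma$. We call it \emph{$C^\omega$-rough} if the same holds for analytic arcs. The first property implies the second, and both pass to relatively open subsets.

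\begin{examples}\mbox{}
\begin{enumerate}
\item[(i)] A Jordan curve without rectifiable subarcs, such as the von Koch snowflake, is $C^1$-rough. A Jordan curve is $C^\omega$-rough exactly when it is nowhere analytic.
\item[(ii)] A surface with a dense set of conical points is $C^1$-rough. An example is the graph of the convex function $\sum_j2^{-j}|x'-q_j|$ over the unit ball of $\R^{n-1}$, where $(q_j)$ is dense in that ball.
\end{enumerate}
\end{examples}

The following is also proved in Appendix \ref{App}.

\begin{proposition}\label{P:generic}
Let $S$ be a compact analytic hypersurface with unit normal $N$, let $1\leq m\leq\infty$, and let $\delta>0$ be small. Then $S_h=\{x+h(x)N(x):x\in S\}$ is $C^\omega$-rough for all $h$ in a residual subset of $\{h\in C^m(S):\sup|h|<\delta\}$.
\end{proposition}

\begin{lemma}\label{L:zero}
Let $\Gamma$ be a $C^\omega$-rough admissible interface in $B$. An analytic function on $B$ that vanishes on $\Gamma$ vanishes identically.
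\end{lemma}

\begin{proof}
Suppose not, and choose $z\in\Gamma$ at which the order of vanishing $m\geq1$ is minimal. Some derivative of order $m-1$ vanishes on $\Gamma$ and has nonzero gradient at $z$. Hence, near $z$, the set $\Gamma$ lies in an analytic hypersurface. By (I1), $\Gamma$ disconnects every neighbourhood of $z$ in $B$, so it coincides with this hypersurface near $z$. This contradicts roughness.
\end{proof}

\subsection{Piecewise analytic conductivities}

Let $\Omega\subset\R^n$ be a domain, and let $\gamma\in L^\infty(\Omega)$ have positive essential infimum. We call $\gamma$ \emph{piecewise analytic} if there are relatively closed sets $J\subset\Gamma\subset\Omega$ with the following properties.
\begin{enumerate}
\item[(P1)] $\Gamma$ has Lebesgue measure zero, $J$ is non-separating, and $\gamma$ is analytic on $\Omega\setminus\Gamma$.
\item[(P2)] Every point of $\Gamma\setminus J$ lies in a ball $B\subset\Omega\setminus J$ in which $\Gamma\cap B$ is an admissible interface and $\gamma=\sigma^\pm$ on $A^\pm$, with $\sigma^\pm$ positive and analytic on $B$.
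\end{enumerate}
The set $J$ allows for junctions of three or more pieces and for accumulation of pieces. We call $\gamma$ \emph{piecewise constant} if, in addition, it is locally constant on $\Omega\setminus\Gamma$.

We write $\mathcal A(\Omega)$ for the class of piecewise analytic conductivities for which $\Gamma\setminus J$ is $C^1$-rough. We write $\mathcal C(\Omega)$ for the class of piecewise constant conductivities for which $\Gamma\setminus J$ is $C^\omega$-rough. In both cases $\Gamma$ may be empty.

\begin{lemma}\label{L:ucp}
Let $\gamma$ be piecewise analytic. A solution $u$ of \eqref{E:cond} that is constant on a nonempty open set is constant on $\Omega$.
\end{lemma}

\begin{proof}
Let $Y\neq\emptyset$ be the set of points of the domain $\Omega\setminus J$ near which $u$ is constant. If $Y$ is dense in a ball of $\Omega\setminus J$, then $\nabla u=0$ off $\Gamma$ in that ball, so the ball lies in $Y$. Thus $Y$ is regular relative to $\Omega\setminus J$. By analyticity its relative boundary lies in $\Gamma$.

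If this boundary were nonempty, Lemma \ref{L:select} would give a ball $B'$ in which $Y$ coincides with one side, say $A^+$. Then $\gamma\nabla u=\sigma^-\nabla u$ a.e.\ in $B'$. So $u$ would be analytic, hence constant, in $B'$, a contradiction. Therefore $Y=\Omega\setminus J$.
\end{proof}

\section{A free boundary problem without sign condition}\label{Sec:FB}

Let $B$ be a ball, and let $D\subset B$ be the relative closure of its own interior $D^\circ$. We write $\partial D$ for the boundary of $D$ relative to $B$, and $\chi=\one_D$. Given $b\in C^{0,1/2}(B,\R^n)$ and $M\geq0$, we consider functions $v\in C(B)\cap C^2(D^\circ)$ such that
\begin{equation}\label{E:FB}
\begin{cases}
v=0&\text{on }B\setminus D,\\
\Delta v=\dv(\chi b)&\text{in the sense of distributions in }B,\\
|\Delta v|\leq M(1+|\nabla v|)&\text{in }D^\circ.
\end{cases}
\end{equation}
By continuity $v=0$ on $\partial D$. On a smooth boundary the second line encodes the condition $|\nabla v|^2=b\cdot\nabla v$. For $v\geq0$ this is the weak formulation of the dam problem \cite{Alt}, but here $v$ may change sign.

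\begin{theorem}\label{T:FB}
Let $v$ satisfy \eqref{E:FB}. Suppose that $z\in\partial D$, that $\nu$ is a unit vector with $b(z)\cdot\nu\neq0$, and that $B_R(z-R\nu)\cap D=\emptyset$ for some $R>0$. Then $\partial D$ is a $C^{1,\alpha}$ hypersurface near $z$, for some $\alpha>0$. If $b$ is analytic, this hypersurface is analytic.
\end{theorem}

The rescaled function $v_r(x)=v(rx)/r$ satisfies \eqref{E:FB} with $D_r=r^{-1}D$, $\chi_r=\chi(r\,\cdot)$, $b_r=b(r\,\cdot)$ and $rM$. By the second line of \eqref{E:FB}, local bounds for $v_r$ imply local $C^{0,1/2}$ bounds, uniformly in $r$.

\subsection{Touching points}

\begin{lemma}\label{L:barrier}
Let $\overline{B_{2R}(y)}\subset B$ and $M\leq M_0$. Suppose that $W\in\{v,-v\}$ is nonpositive on $B_R(y)$. Then, with $C=C(n,R,M_0)$,
\[W(x)\leq C\Big(M+\sup_{B_{2R}(y)}W^+\Big)(|x-y|-R),\qquad R\leq|x-y|\leq2R.\]
\end{lemma}

\begin{proof}
Let $h(x)=K(R^{-\lambda}-|x-y|^{-\lambda})$ with $\lambda=n+2M_0R$. If $K>C(M+\sup W^+)$ with $C$ large, then $h\geq W$ on the boundary of the annulus and $\Delta h<-M(1+|\nabla h|)$ inside it. A positive maximum of $W-h$ would be attained in $\{v\neq0\}\subset D^\circ$, where it contradicts the third line of \eqref{E:FB}.
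\end{proof}

The next lemma is a variant of Caffarelli's asymptotic development, see \cite[Lemma 11.17]{CS}.

\begin{lemma}\label{L:half}
Let $W$ be continuous and superharmonic in $\R^n_+$, with $-Cx_n\leq W\leq C|x|$ near $0$. Then every locally uniform limit in $\R^n_+$ of $W_r=W(r\,\cdot)/r$, $r\to0$, is a multiple of $x_n$.
\end{lemma}

\begin{proof}
As $r\downarrow0$, the numbers $a(r)=\inf_{B_r^+}W/x_n$ increase to a finite limit $a$. Any limit $W_0$ satisfies $W_0\geq ax_n$. Suppose that $W_0>ax_n$ at a point of $B_R^+$. Along the sequence, the functions $W_r-a(2Rr)x_n$ are nonnegative and superharmonic in $B_{2R}^+$, and they exceed a positive constant on a fixed ball. Comparison with a fixed harmonic function and Hopf's lemma show that they are at least $cx_n$ in $B_R^+$, with $c>0$ independent of $r$. Hence $a(Rr)\geq a(2Rr)+c$, which is impossible for small $r$.
\end{proof}

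\begin{lemma}\label{L:touch}
Let $v$ satisfy \eqref{E:FB}, let $0\in\partial D$, and let $\kappa:=b_n(0)>0$.
\begin{enumerate}
\item[(i)] If $B_R(-Re_n)\cap D=\emptyset$ for some $R>0$, then $v_r\to\kappa x_n^+$ locally uniformly along some sequence $r\to0$.
\item[(ii)] Let $0\leq\delta<a$. If $\liminf_{r\to0}v_r(x)\geq ax_n$ for all $x\in\R^n_+$, and $v\geq-\delta|x|$ near $0$, then $a\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: linear growth.} In both cases $|v|\leq C|x|$ near $0$. In case (i) this follows from Lemma \ref{L:barrier}. In case (ii), write $v=H+P$ in $B_r$, where $P$ is the Newtonian potential of $\dv(\one_{B_r}\chi b)$. Then $|P|\leq Cr$, and the harmonic function $H$ satisfies $H\geq-Cr$ and $|H(0)|\leq Cr$. Harnack's inequality gives $|H|\leq Cr$ in $B_{r/2}$.

\emph{Step 2: blow-ups.} Let $\mathcal T$ be the set of limits $(V,\theta)$ of $(v_r,\chi_r)$ along sequences $r\to0$, locally uniform in the first component and weak-$*$ in the second. By Step 1, $\mathcal T$ is nonempty. By a diagonal argument, blow-ups at $0$ of elements of $\mathcal T$ exist and belong to $\mathcal T$. Every $(V,\theta)\in\mathcal T$ satisfies
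\[|V|\leq C|x|,\qquad0\leq\theta\leq1,\qquad\theta=1\text{ a.e.\ on }\{V\neq0\},\qquad\Delta V=b(0)\cdot\nabla\theta.\]
In particular $V$ is harmonic in $\{V\neq0\}$, so $|V|$ is subharmonic.

Suppose that some element of $\mathcal T$ has $V=0$ on $\{x_n=0\}$. Comparison with harmonic functions in half-balls gives $|V|\leq C|x_n|$ near $0$. We apply Lemma \ref{L:half} to $-|V|$ in both half-spaces and obtain an element of $\mathcal T$ with $V=a_+x_n^++a_-x_n^-$, where $x_n^-=\max(-x_n,0)$. For this element the equation shows that
\begin{equation}\label{E:jump}
\theta-\frac{a_++a_-}{\kappa}\one_{\R^n_+}\quad\text{is constant along lines parallel to }b(0).
\end{equation}

\emph{Step 3: proof of} (ii). Every element of $\mathcal T$ satisfies $V\geq-\delta|x|$, and $V\geq ax_n$ in $\R^n_+$. So $V$ is harmonic in $\R^n_+$, and by Lemma \ref{L:half} some element vanishes on $\{x_n=0\}$. Step 2 yields an element with $a_+\geq a$ and $a_-\geq-\delta$, and thus $a_++a_->0$. Since $\theta=1$ in $\R^n_+$, \eqref{E:jump} gives $\theta=1-(a_++a_-)/\kappa<1$ in $\{x_n<0\}$. Hence $a_-=0$, and $\theta\geq0$ gives $a\leq a_+\leq\kappa$.

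\emph{Step 4: proof of} (i). Now every element of $\mathcal T$ has $V=\theta=0$ in $\{x_n<0\}$. By Step 2 there is one with $V=a_+x_n^+$ and $\theta=(a_+/\kappa)\one_{\R^n_+}$. If $a_+\neq0$, then $\theta=1$ in $\R^n_+$ and $a_+=\kappa$, as claimed. It remains to exclude $\theta=0$.

The function $\rho(x)=x_n+|x'-x_nb'(0)/\kappa|^2$ satisfies $b(0)\cdot\nabla\rho=\kappa$. Choose $L$ with $\{\rho\leq1,\ x_n\geq-1\}\subset B_L$. For small $r$ the following hold in $B_{L+2}$: we have $D_r\subset\{x_n>-1\}$ and $b_r\cdot\nabla\rho\geq\kappa/2$, and $v_r$ is bounded in $C^{0,1/2}$ uniformly in $r$. For $\frac12\leq t\leq1$ put
\[E_t=D_r\cap B_{L+2}\cap\{\rho<t\}\subset B_L,\qquad m(t)=|E_t|.\]
We test the equation for $v_r$ with $((t-\rho)^+)^2\zeta$, where $\zeta\in C_c^\infty(B_{L+2})$ equals $1$ on $B_{L+1}$. For $\frac12\leq s<t$ this gives
\[\kappa(t-s)m(s)\leq\int_{E_t}2(t-\rho)\,b_r\cdot\nabla\rho\,dx\leq C\,m(t)\sup_{E_t}|v_r|.\]
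Let $t<t'\leq1$, $x\in E_t$ and $d=\dist(x,B_{L+2}\setminus D_r)\leq2L+4$. For a small constant $c$, the ball of radius $c(t'-t)d$ around $x$ lies in $E_{t'}$. Hence
\[|v_r(x)|\leq Cd^{1/2}\leq C(t'-t)^{-1/2}m(t')^{1/(2n)}.\]
Taking $t=(s+t')/2$ we obtain $m(s)\leq C(t'-s)^{-3/2}m(t')^{1+1/(2n)}$, with $C$ independent of $r$. This is of the form \eqref{E:stamp}. If $\theta=0$, then $m(1)\to0$ along a sequence, so $m(1/2)=0$ for some $r$. This is impossible, because $\rho(0)=0$ and $0$ lies in the closure of $D^\circ$.
\end{proof}

\subsection{Improvement of flatness}

Let $z\in\partial D$, $p\in\R^n\setminus\{0\}$ and $0<\eps<\frac12$. We say that $v$ is \emph{$(p,\eps)$-flat in $B_r(z)$} if
\[|v(x)-p\cdot(x-z)|\leq\eps|p|r\ \text{ on }D\cap B_r(z),\qquad z+\frac{rp}{2|p|}\in D,\qquad z-\frac{rp}{2|p|}\notin D.\]
Then $\partial D\cap B_r(z)$ lies in the slab $\{|p\cdot(x-z)|\leq\eps|p|r\}$. By connectedness, the part of the ball above the slab lies in $D^\circ$, and the part below it does not meet $D$.

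\begin{lemma}\label{L:flat}
For each $\Lambda\geq1$ there are $\eps_0>0$, $\eta\in(0,\frac1{16}]$ and $C_1$ with the following property. Let $v$ satisfy \eqref{E:FB} in $B_1$, with $0\in\partial D$, and let $v$ be $(e_n,\eps)$-flat in $B_1$ for some $\eps\leq\eps_0$. Suppose that
\[b_n(0)=1,\qquad|b(0)|\leq\Lambda,\qquad\sup|b-b(0)|\leq\eps^2,\qquad M\leq\eps^2.\]
Then $v$ is $(p,\eps/2)$-flat in $B_\eta$ for some $p$ with $|p|^2=b(0)\cdot p$ and $|p-e_n|\leq C_1\eps$.
\end{lemma}

\begin{proof}
The constants $\eta$ and $C_1$ are fixed in Step 3 and depend only on $n$ and $\Lambda$. Suppose that the conclusion fails for a sequence $(v_k,D_k,b_k)$ with $\eps_k\to0$. We pass to subsequences freely, and assume that $b_k(0)\to b_0$. Put $\beta=2e_n-b_0=(-b_0',1)$. The functions $w_k=(v_k-x_n)/\eps_k$ on $D_k$ satisfy $|w_k|\leq1$ and
\begin{equation}\label{E:wk}
|\Delta w_k|\leq\eps_k(2+\eps_k|\nabla w_k|)\quad\text{in }D_k^\circ\supset B_1\cap\{x_n>\eps_k\}.
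\end{equation}
So they converge locally uniformly in $B_1^+$ to a harmonic function $w$ with $|w|\leq1$.

\emph{Step 1: the linearized problem.} The functions $(v_k-x_n^+)/\eps_k$ are bounded by $3$ in $B_1$ and converge in $L^1$ to $w\one_{\R^n_+}$. The functions $(\one_{D_k}-\one_{\R^n_+})/\eps_k$ are bounded by $1/\eps_k$ and supported in $\{|x_n|\leq\eps_k\}$. They converge as measures to $h(x')\delta(x_n)$ for some bounded $h$. We subtract the identity $\Delta x_n^+=\dv(\one_{\R^n_+}b_k(0))$ from the equation for $v_k$, divide by $\eps_k$ and pass to the limit. This gives
\begin{equation}\label{E:lin}
\Delta(w\one_{\R^n_+})=h\,\delta'(x_n)+(b_0'\cdot\nabla'h)\,\delta(x_n).
\end{equation}

Now mollify in the variable $x'$. The mollified $w$ is harmonic with bounded tangential derivatives of all orders, so it is smooth up to $\{x_n=0\}$. For the mollified functions the left-hand side of \eqref{E:lin} equals $w\,\delta'+(\partial_nw)\,\delta$, with $w$ and $\partial_nw$ evaluated at $x_n=0$. Hence $h=w$ and $\beta\cdot\nabla w=0$ on $\{x_n=0\}$. The Schauder estimates for the oblique derivative problem \cite[Section 6.7]{GT} are uniform in the mollification. Therefore $w$ itself satisfies
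\begin{equation}\label{E:obl}
\|w\|_{C^{2,1/2}(\overline{B^+_{1/2}})}\leq C(n,\Lambda),\qquad\beta\cdot\nabla w=0\ \text{ on }\{x_n=0\}.
\end{equation}
We extend $w$ to a $C^2$ function on $\overline{B_{1/2}}$.

\emph{Step 2: uniform convergence.} We claim that $\sup_{D_k\cap B_{1/4}}|w_k-w|\to0$. Otherwise there are $\tau\in(0,1)$, a fixed choice of sign $\pm$, and points $y_k\in D_k\cap B_{1/4}$ with $y_k\to y$ and $\pm(w_k-w)(y_k)\geq\tau$. Necessarily $y_n=0$. Let
\[\pi(x)=K|x'-y'|^2-Lx_n-Nx_n^2,\qquad\psi=w\pm\pi,\qquad Q=\{|x'-y'|\leq\tfrac18,\ |x_n|\leq\ell\}.\]
We choose positive constants $K$, $L$, $N$ and $\ell\leq\frac1{16}$, in this order, such that
\begin{gather*}
K/256\geq2+\sup|w|,\qquad\beta\cdot\nabla\pi\leq-1\text{ on }Q\cap\{x_n=0\},\\
\pm\Delta\psi\leq-1\text{ on }Q,\qquad L\ell+N\ell^2\leq\tau/2.
\end{gather*}

Let $z_k$ maximize $\pm(w_k-\psi)$ on $D_k\cap Q$. This function is at least $\tau-o(1)$ at $y_k$. It is negative where $|x'-y'|\geq\frac1{16}$. It is at most $\tau/2+o(1)$ on $\{x_n\geq\ell'\}$, for each fixed $\ell'>0$. Hence $z_k\to z$ with $z_n=0$, and $B_{\ell/2}(z_k)\subset Q$ for large $k$. If $z_k\in D_k^\circ$, then $\nabla w_k=\nabla\psi$ and $\pm\Delta w_k\leq-1$ at $z_k$, contrary to \eqref{E:wk}. So $z_k\in\partial D_k$.

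Put
\[\varphi_k=x_n+\eps_k\big(\psi-\psi(z_k)+w_k(z_k)\big),\qquad q_k=\nabla\varphi_k(z_k),\qquad\nu_k=q_k/|q_k|.\]
Then $\varphi_k(z_k)=0$, and $\pm(v_k-\varphi_k)\leq0$ on $D_k\cap B_{\ell/2}(z_k)$. Let $R=\ell/4$. Since $q_k\to e_n$ and $\nabla^2\varphi_k=O(\eps_k)$, we have $\pm\varphi_k<0$ in the ball $B^k=B_R(z_k\mp R\nu_k)$ for large $k$. As $v_k=0$ on $\partial D_k$, this ball does not meet $\partial D_k$. We apply Lemma \ref{L:touch} at $z_k$ in the direction $\nu_k$, with $\kappa=b_k(z_k)\cdot\nu_k>0$.

For the upper sign, the centre of $B^k$ is outside $D_k$ by flatness, so $B^k\cap D_k=\emptyset$. Since $v_k\leq\varphi_k^+$ near $z_k$, Lemma \ref{L:touch} (i) gives $\kappa\leq|q_k|$.

For the lower sign, the centre of $B^k$ is in $D_k$. So $B^k\subset D_k$, and $v_k\geq\varphi_k>0$ in $B^k$. By flatness $-v_k\leq2\eps_k$ in $B_1$. Lemma \ref{L:barrier}, with the fixed radius $R$, yields $v_k\geq-C\eps_k|x-z_k|$ near $z_k$. For large $k$, Lemma \ref{L:touch} (ii) applies with $a=|q_k|$ and gives $|q_k|\leq\kappa$.

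In both cases $\pm(|q_k|^2-b_k(z_k)\cdot q_k)\geq0$. Now $q_k=e_n+\eps_k\nabla\psi(z_k)$, so
\begin{equation}\label{E:expand}
|q_k|^2-b_k(z_k)\cdot q_k=\eps_k\big(2e_n-b_k(0)\big)\cdot\nabla\psi(z_k)+O(\eps_k^2).
\end{equation}
It follows that $\pm\beta\cdot\nabla\psi(z)\geq0$. But by \eqref{E:obl} this quantity equals $\beta\cdot\nabla\pi(z)\leq-1$. The claim is proved.

\emph{Step 3: conclusion.} Since $w_k(0)=0$, we have $w(0)=0$. Let $\xi=\nabla w(0)$. By \eqref{E:obl} we have $\beta\cdot\xi=0$, and there is $C_0=C_0(n,\Lambda)\geq4$ with $|\xi|\leq C_0$ and $|w-\xi\cdot x|\leq C_0|x|^2$ in $B_{1/2}^+$. Set $\eta=1/(4C_0)$ and $C_1=C_0+1$.

As in \eqref{E:expand}, the vector $\tilde p_k=e_n+\eps_k\xi$ satisfies $|\tilde p_k|^2-b_k(0)\cdot\tilde p_k=o(\eps_k)$. So a multiple $p_k=\tilde p_k+o(\eps_k)$ of it satisfies $|p_k|^2=b_k(0)\cdot p_k$. By Step 2, for large $k$,
\[|v_k-p_k\cdot x|\leq\eps_k\big(C_0\eta^2+o(1)\big)\leq\tfrac12\eps_k|p_k|\eta\quad\text{on }D_k\cap B_\eta.\]
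The two remaining conditions for flatness in $B_\eta$ follow from the flatness in $B_1$. So the conclusion holds for large $k$, a contradiction.
\end{proof}

\subsection{Regularity and flow lines}

\begin{proof}[Proof of Theorem \ref{T:FB}]
After a rigid motion and multiplication of $(v,b)$ by a nonzero constant, we may assume that $z=0$, $\nu=e_n$ and $b_n(0)=1$. Let $\Lambda=2|b(0)|+2$ and let $\eps$ be small. The exterior ball gives $D_r\cap B_1\subset\{x_n\geq-Cr\}$. Together with Lemma \ref{L:touch} (i), this shows that after a rescaling $v$ is $(e_n,\eps/8)$-flat in $B_1$ and $[b]_{C^{0,1/2}}+M\leq\eps^2/4$.

Fix any $y\in\partial D\cap B_{1/2}$. Then $v$ is $(p_0,\eps)$-flat in $B_{1/2}(y)$, where $p_0=b_n(y)e_n$. Let $r_j=\eta^j/2$. By induction we find $p_j$ such that $|p_j|^2=b(y)\cdot p_j$, the function $v$ is $(p_j,2^{-j}\eps)$-flat in $B_{r_j}(y)$, and
\[|p_{j+1}-p_j|\leq2^{1-j}C_1\eps,\qquad\tfrac12\leq|p_j|\leq2.\]
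For the induction step, rescale $B_{r_j}(y)$ to $B_1$, rotate, and divide $(v,b)$ by $|p_j|$. The new $M$ and the new $\sup|b-b(0)|$ are at most $\eps^2r_j^{1/2}\leq(2^{-j}\eps)^2$, so Lemma \ref{L:flat} applies.

Define $\alpha$ by $\eta^\alpha=\frac12$. The limit $p(y)=\lim p_j$ satisfies $|p(y)-e_n|\leq C\eps$ and
\begin{equation}\label{E:c1a}
|v(x)-p(y)\cdot(x-y)|\leq C\eps|x-y|^{1+\alpha},\qquad x\in D\cap B_{1/2}(y).
\end{equation}
By flatness every vertical line near $0$ meets $\partial D$. Applying \eqref{E:c1a} to $x\in\partial D$, we see that near $0$ the set $\partial D$ is the graph of a $C^{1,\alpha}$ function, and $D$ is the region above it.

Now let $b$ be analytic. We use the hodograph transform, as in \cite{KN,AI}. Since $\Delta v=\dv b$ in $D^\circ$ and $v=0$ on $\partial D$, the function $v$ is $C^{1,\alpha}$ up to $\partial D$ near $0$. By \eqref{E:c1a}, $\partial_nv(0)>0$. Let $x_n=\Psi(y)$ invert the map $y=(x',v(x))$. The identity $\int_D(\nabla v-b)\cdot\nabla\phi\,dx=0$ becomes
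\[\int_{\R^n_+}F(y',\Psi,\nabla\Psi)\cdot\nabla\phi\,dy=0\]
for all test functions $\phi$ on $\R^n$ supported near $0$. Here, with $b$ evaluated at $(y',\Psi)$,
\[F(y',\Psi,p)=\Big(-p'-p_nb',\ \frac{1+|p'|^2}{p_n}-b_n+b'\cdot p'\Big).\]
The field $F$ is analytic, and
\[-\xi\cdot(D_pF)\xi=\Big|\xi'-\frac{\xi_n}{p_n}p'\Big|^2+\frac{\xi_n^2}{p_n^2}.\]
So this is a strictly elliptic conormal problem. The tangential difference quotients of $\Psi$ solve linear conormal problems with uniformly $C^{0,\alpha}$ coefficients. Schauder estimates and the equation then give $\Psi\in C^{2,\alpha}$ up to $\{y_n=0\}$.

By Morrey's theorem \cite[Sections 6.7 and 6.8]{Mo}, a $C^{2,\alpha}$ solution of an analytic elliptic equation with an analytic oblique boundary condition is analytic up to a flat boundary. Hence $\partial D$, which is the graph of $\Psi(\cdot,0)$, is analytic.
\end{proof}

We call $b$ \emph{log-Lipschitz} if locally $|b(x)-b(y)|\leq C|x-y|\log(1/|x-y|)$.

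\begin{corollary}\label{C:notrough}
Let $v$ satisfy \eqref{E:FB}, and suppose that $b(x_0)\neq0$ for some $x_0\in\partial D$. If $b$ is log-Lipschitz, then $\partial D$ is not $C^1$-rough. If $b$ is analytic, then $\partial D$ is not $C^\omega$-rough.
\end{corollary}

\begin{proof}
If Theorem \ref{T:FB} applies at some point, we are done. Otherwise $b(z)\cdot\nu=0$ whenever a ball in $B\setminus D$ touches $D$ at $z\in\partial D$ with normal $\nu$. We follow an argument of Bony \cite{Bo}.

Let $x(t)$ be an integral curve of $b$ near $x_0$, and let $d(t)=\dist(x(t),D)$. Suppose that $d$ is positive and differentiable at $t$, and let $z\in D$ be a point nearest to $x=x(t)$. Then
\[|d'|=\Big|\big(b(x)-b(z)\big)\cdot\frac{x-z}{|x-z|}\Big|\leq Cd\log\frac1d.\]
By Osgood's criterion, $d$ vanishes either identically or nowhere. By the same criterion, $b$ generates a local flow of homeomorphisms. This flow preserves $D$ and its complement, hence also $\partial D$. So every point of $\partial D$ near $x_0$ lies on an integral curve contained in $\partial D$. Since $b\neq0$ near $x_0$, these curves are $C^1$ arcs, and they are analytic if $b$ is.
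\end{proof}

\section{Transmission problems across rough interfaces}\label{Sec:trans}

The potential on one side of a rough interface determines the conductivity on the other side.

\begin{theorem}\label{T:local}
Let $\Gamma$ be an admissible interface in a ball $B$, and let $\sigma_0,\sigma_1,\sigma_2$ be positive analytic functions on $B$. Assume either that $\Gamma$ is $C^1$-rough, or that $\Gamma$ is $C^\omega$-rough and $\sigma_0,\sigma_1,\sigma_2$ are constant. For $j=1,2$ let
\[\gamma_j=\sigma_0\one_{A^+}+\sigma_j\one_{A^-},\qquad\dv(\gamma_j\nabla u_j)=0\ \text{ in }B.\]
Suppose that $u_1=u_2$ on $A^+$, and that $u_1$ is not constant on any nonempty open subset of $A^+$. Then $\sigma_1=\sigma_2$ and $u_1=u_2$ in $B$.
\end{theorem}

\begin{proof}
Let $w=u_1-u_2$ and $X_j=\gamma_j\nabla u_j$. It suffices to show that $\sigma_1=\sigma_2$ on $\Gamma$. Indeed, Lemma \ref{L:zero} then gives $\sigma_1=\sigma_2$ in $B$, so that $\sigma_1\nabla w=X_1-X_2$ is divergence free. Thus $w$ is analytic, and it vanishes on $A^+$.

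Suppose instead that $\sigma_1\neq\sigma_2$ at a point of $\Gamma$. We shrink $B$ around this point so that $\sigma_1-\sigma_2$ has no zeros. Let $D=A^-\cup\Gamma$ and $\chi=\one_D$. By (I1), $D$ is the relative closure of $D^\circ=A^-$, and $\partial D=\Gamma$.

\emph{Step 1: two combinations of the solutions.} Define analytic functions
\[t=\frac{\sigma_2-\sigma_0}{\sigma_2-\sigma_1},\qquad s=\frac{\sigma_1}{\sigma_0}\,t,\qquad\mu=\frac{\sigma_1\sigma_2}{\sigma_0}.\]
They satisfy $\sigma_0s=\sigma_1t$, $\sigma_0(1-s)=\sigma_2(1-t)$ and $(1-s)\sigma_1+s\sigma_2=\mu$. Put
\begin{gather*}
U=su_1+(1-s)u_2,\qquad v=\mu w,\\
b=(\sigma_2-\sigma_1)\nabla U+w\big(\nabla\mu-(\sigma_2-\sigma_1)\nabla s\big).
\end{gather*}
Then, a.e.\ in $B$,
\begin{equation}\label{E:ident}
X_1-X_2=\nabla v-\chi b,\qquad\sigma_0\nabla U=tX_1+(1-t)X_2+\sigma_0w\nabla s.
\end{equation}
On $A^+$ both identities are clear, since $w=0$ and $X_1=X_2=\sigma_0\nabla U$ there. On $A^-$ the first follows by inserting $u_1=U+(1-s)w$ and $u_2=U-sw$, and the second by differentiating $U$.

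We take the divergence in \eqref{E:ident} and use $\dv X_j=0$. This gives $\Delta v=\dv(\chi b)$ and
\begin{equation}\label{E:U}
\dv(\sigma_0\nabla U)=\nabla t\cdot(\nabla v-\chi b)+\dv(\sigma_0w\nabla s).
\end{equation}
Since $\chi w=w$, the last equation has the form
\begin{equation}\label{E:U2}
\Delta U=(a_1+\chi a_2)\cdot\nabla U+a_3\cdot\nabla v+a_4v,
\end{equation}
with analytic coefficients $a_1,\dots,a_4$.

\emph{Step 2: regularity of $b$.} Suppose that $U,v\in W^{1,q}_{\loc}$, as is the case for $q=2$. Then $U\in W^{2,q}_{\loc}$ by \eqref{E:U2}. So $b\in L^{\tilde q}_{\loc}$ for every finite $\tilde q>q$ with $1/\tilde q\geq1/q-1/n$. The equation $\Delta v=\dv(\chi b)$ gives $v\in W^{1,\tilde q}_{\loc}$. Iterating, we find that $U\in W^{2,q}_{\loc}$ and $v\in W^{1,q}_{\loc}$ for all $q<\infty$. In particular $b$ is locally bounded.

Next we use the Zygmund classes $C_*^r=B^r_{\infty,\infty}$. Locally, $\Delta f\in C_*^r$ implies $f\in C_*^{r+2}$, we have $L^\infty\subset C^0_*$, and functions in $C^1_*$ are log-Lipschitz \cite[Section 13.8]{Ta}. From $\Delta v=\dv(\chi b)\in C_*^{-1}$ we get $v\in C^1_*$. Then the right-hand side of \eqref{E:U2} is in $C^0_*$, so $U\in C_*^2$. Hence $b\in C_*^1$ is log-Lipschitz.

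In $A^-$ the function $v$ is smooth and $\Delta v=\dv b$. By \eqref{E:U2}, $|\Delta v|\leq M(1+|\nabla v|)$ there, after shrinking $B$ once more. So $v$ satisfies \eqref{E:FB}. If $\sigma_0,\sigma_1,\sigma_2$ are constant, then $U$ is harmonic by \eqref{E:U}, and $b=(\sigma_2-\sigma_1)\nabla U$ is analytic.

\emph{Step 3: $b$ does not vanish identically on $\Gamma$.} Otherwise $\nabla U=0$ on $\Gamma$. Since $\nabla U$ is continuous and belongs to $H^1_{\loc}$, a truncation argument shows that $X=\one_{A^+}\nabla U$ is in $H^1_{\loc}(B)$, with $\nabla X=\one_{A^+}\nabla^2U$. So $X$ is curl free. Also $\dv(\sigma_0X)=0$ in $B$, because $U=u_1$ on $A^+$. Thus $X$ is the gradient of an analytic function. It vanishes on $A^-$, hence everywhere. Then $\nabla u_1=0$ on $A^+$, contrary to our hypothesis.

By Steps 2 and 3, Corollary \ref{C:notrough} applies. It contradicts the roughness of $\Gamma$.
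\end{proof}

\begin{remark}
Taking $\sigma_2=\sigma_0$, we see that a rough interface with a nontrivial jump is a natural boundary. The potential on one side cannot be continued across any of its points as a solution of the equation on that side.
\end{remark}

\section{Applications to imaging}\label{Sec:imaging}

Let $\Omega\subset\R^n$ be a domain, and let $B_0$ be a ball that meets both $\Omega$ and $\R^n\setminus\overline\Omega$. Let $u_j\in H^1(\Omega)$ solve \eqref{E:cond} with conductivity $\gamma_j$, $j=1,2$. We say that $u_1$ and $u_2$ have \emph{the same Cauchy data on $B_0\cap\partial\Omega$} if
\begin{equation}\label{E:data}
\zeta(u_1-u_2)\in H^1_0(\Omega)\quad\text{and}\quad\int_\Omega(\gamma_1\nabla u_1-\gamma_2\nabla u_2)\cdot\nabla\zeta\,dx=0
\end{equation}
for all $\zeta\in C_c^\infty(B_0)$. For Lipschitz domains, and for the admissible domains of \cite[Section 2]{CHRT}, this is the usual equality of traces and of weak conormal derivatives on $B_0\cap\partial\Omega$.

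\subsection{Identification of the conductivity}

\begin{theorem}\label{T:main}
Let $n\geq2$, and let $\gamma_1,\gamma_2$ be both in $\mathcal A(\Omega)$ or both in $\mathcal C(\Omega)$. Suppose that $\gamma_1=\gamma_2=\sigma$ on $\Omega\cap B_0$, where $\sigma$ is positive and analytic on $B_0$. If $u_1$ is not constant, and $u_1$ and $u_2$ have the same Cauchy data on $B_0\cap\partial\Omega$, then $\gamma_1=\gamma_2$ a.e.\ in $\Omega$.
\end{theorem}

We deduce this from a unique continuation principle for the pair $(\gamma,u)$.

\begin{proposition}\label{P:pair}
Let $\gamma_1,\gamma_2$ be both in $\mathcal A(\Omega)$ or both in $\mathcal C(\Omega)$. Let $u_1,u_2\in H^1_{\loc}(\Omega)$ be corresponding solutions of \eqref{E:cond}, with $u_1$ not constant. If $\gamma_1=\gamma_2$ and $u_1=u_2$ a.e.\ on some nonempty open set, then both equalities hold a.e.\ in $\Omega$.
\end{proposition}

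\begin{proof}
Let $\Gamma_j$ and $J_j$ be the sets in (P1) and (P2) for $\gamma_j$. The set $O=\Omega\setminus(J_1\cup J_2)$ is a domain of full measure in $\Omega$. Let $Z\neq\emptyset$ be the set of points of $O$ near which $\gamma_1=\gamma_2$ and $u_1=u_2$ a.e.

The functions $u_j$ are continuous, and the $\gamma_j$ are continuous off the closed null set $\Gamma_1\cup\Gamma_2$. So a ball of $O$ in which $Z$ is dense lies in $Z$, and $Z$ is regular relative to $O$. By analyticity, $O\cap\partial Z\subset\Gamma_1\cup\Gamma_2$. By Lemma \ref{L:ucp}, $u_1$ is not constant on any nonempty open set. Suppose that $Z\neq O$, so that $O\cap\partial Z\neq\emptyset$.

\emph{Case 1: some point of $O\cap\partial Z$ lies in only one of the sets $\Gamma_j$.} Say that it lies in $\Gamma_1\setminus\Gamma_2$; the other case is symmetric, since $u_1=u_2$ on $Z$. We apply Lemma \ref{L:select} in a small ball around this point that avoids $\Gamma_2$. We obtain a ball $B'$ which meets $\partial Z$ and in which $Z$ coincides with a side of $\Gamma_1$, say $A_1^+$. The function $\gamma_2$ is analytic in $B'$ and equals $\gamma_1$ on $A_1^+\cap B'$. Theorem \ref{T:local}, with $\sigma_0=\sigma_2=\gamma_2$ and $\sigma_1=\sigma_1^-$, gives $B'\subset Z$. This is a contradiction.

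\emph{Case 2: $O\cap\partial Z\subset\Gamma_1\cap\Gamma_2$.} We apply Lemma \ref{L:select} first to $\Gamma_1$ and then, inside the resulting ball, to $\Gamma_2$. We obtain a ball $B'$ which meets $\partial Z$ and in which, after relabelling the sides, $A_1^+=Z=A_2^+$. So the two interfaces coincide in $B'$. Moreover $\sigma_1^+=\sigma_2^+$ on $Z\cap B'$, hence on $B'$. Theorem \ref{T:local}, with $\sigma_0=\sigma_1^+$ and $\sigma_j=\sigma_j^-$, again gives $B'\subset Z$, a contradiction.

Therefore $Z=O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:data}, the extension of $u_1-u_2$ by zero is in $H^1_{\loc}(B_0)$ and solves the equation with conductivity $\sigma$ in $B_0$. It is analytic and vanishes on $B_0\setminus\overline\Omega$. So $u_1=u_2$ on $\Omega\cap B_0$, and Proposition \ref{P:pair} applies.
\end{proof}

\subsection{Subdomain identification}

For an inclusion of known contrast, only one of the two candidates needs to be rough.

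\begin{theorem}\label{T:inclusion}
Let $k\in(0,1)\cup(1,\infty)$, let $D_1,D_2\subset\Omega\setminus B_0$ be compact, and let $\gamma_j=1+(k-1)\one_{D_j}$. Assume the following.
\begin{enumerate}
\item[(i)] The set $\partial D_1$ is $C^\omega$-rough. Near each of its points it is an admissible interface whose sides are the interior and the complement of $D_1$.
\item[(ii)] The set $\Omega\setminus D_2$ is connected.
\end{enumerate}
If $u_1$ is not constant, and $u_1$ and $u_2$ have the same Cauchy data on $B_0\cap\partial\Omega$, then $D_1\subset D_2$ and $|D_2\setminus D_1|=0$. In particular, $D_1=D_2$ if $D_2$ is the closure of its interior.
\end{theorem}

\begin{proof}
As in the previous proof, $u_1=u_2$ on $\Omega\cap B_0$. By Lemma \ref{L:ucp}, $u_1$ is not constant on any nonempty open set. The restrictions of $\gamma_1$ and $\gamma_2$ to the domain $\Omega\setminus D_2$ both belong to $\mathcal C(\Omega\setminus D_2)$. Proposition \ref{P:pair} gives $\gamma_1=1$ and $u_1=u_2$ a.e.\ on $\Omega\setminus D_2$. By (i), $D_1$ is the closure of its interior, so $D_1\subset D_2$.

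We finish with the energy argument for nested inclusions, as in \cite[Section 7.2]{CHRT}. The function $w=u_1-u_2$ and the divergence free field $\gamma_1\nabla u_1-\gamma_2\nabla u_2$ vanish outside $D_2$. Hence, for $j=1,2$,
\[\int_\Omega\gamma_j\nabla u_j\cdot\nabla w\,dx=0,\qquad\int_\Omega(\gamma_1\nabla u_1-\gamma_2\nabla u_2)\cdot\nabla u_j\,dx=0.\]
Combining these identities, we obtain
\[\int_\Omega\gamma_1|\nabla w|^2\,dx+(k-1)\int_{D_2\setminus D_1}|\nabla u_2|^2\,dx=0\]
and
\[\int_\Omega\gamma_2|\nabla w|^2\,dx+(1-k)\int_{D_2\setminus D_1}|\nabla u_1|^2\,dx=0.\]
We use the first identity if $k>1$ and the second if $k<1$. In either case $w=0$, and $\nabla u_1=0$ a.e.\ on $D_2\setminus D_1$. But $u_1$ is harmonic and nowhere locally constant in $\Omega\setminus D_1$, so its critical points there form a null set.
\end{proof}

In particular, any nonzero current identifies a von Koch snowflake among all inclusions of the same contrast. By Propositions \ref{P:adm} and \ref{P:generic}, the same holds for a generic smooth inclusion. For two-sided admissible inclusions, the nesting hypothesis of \cite[Section 7.2]{CHRT} can be dropped as soon as one of the two boundaries is $C^\omega$-rough.

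\begin{remark}\label{R:sharp}\mbox{}
\begin{enumerate}
\item[(i)] Theorem \ref{T:main} fails without roughness. A ball of conductivity greater than $1$, coated with a concentric shell of conductivity less than $1$ and of suitable thickness, leaves the potential $x_1$ unchanged outside the shell \cite[Chapter 7]{Mi}.
\item[(ii)] For $n\geq3$ it is not enough that the interfaces are nowhere analytic, or even nonrectifiable. Let $\Omega=(-2,2)^3$ and $\gamma=1+\one_S(x_1,x_2)$, where $S$ is a snowflake in the unit disk. Then $u=x_3$ solves \eqref{E:cond}, and its Cauchy data on a lateral face do not depend on $S$. This is the case of the flow lines in Corollary \ref{C:notrough}.
\item[(iii)] We make no claim about stability. Nor do we know whether Theorem \ref{T:main} holds for piecewise analytic conductivities whose interfaces are only $C^\omega$-rough.
\end{enumerate}
\end{remark}

\appendix

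\section{Background proofs for Section \ref{Sec:setting}}\label{App}

\begin{proof}[Proof of Proposition \ref{P:adm}]
Let $A$ be one of the sides, let $A\cap B'$ be the disjoint union of open sets $G$ and $H$, and put $E=B'\cap\overline G\cap\overline H$. Then $E\subset\Gamma$. If $A$ is locally connected at the points of $\Gamma$, then $E$ is empty.

Now let $A=W\cap B$ for an extension domain $W$. Every $\phi\in H^1(W)$ that vanishes outside $B$ has an extension $\Phi$ with $\|\Phi\|_{H^1(\R^n)}\leq C\|\phi\|_{H^1(W)}$. In the homogeneous case this follows from Poincar\'e's inequality on a larger ball and multiplication by a cutoff.

We adapt the measure density argument of \cite{HKT}. Let $d=n+\frac12$ and $q=2d/(d-2)$, so that $H^1(\R^n)\subset L^q(\R^n)$. Fix $x\in E$ and put $m(r)=|G\cap B_r(x)|>0$. Let $s<t$ be small, and let $\zeta$ be a Lipschitz cutoff between $B_s(x)$ and $B_t(x)$. Then $\zeta\one_G\in H^1(W)$, and the Sobolev inequality for its extension gives
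\[m(s)\leq C(t-s)^{-q}m(t)^{q/2}.\]
This is \eqref{E:stamp} with $a/\lambda=d$. Since $m(r/2)>0$, it follows that $m(r)\geq cr^d$ for small $r$. The same bound holds for $H$.

Let $\zeta\in C_c^\infty(B')$ equal $1$ near a given compact subset of $E$, and let $\Phi\in H^1(\R^n)$ extend $\zeta\one_G$. Near a point $x$ of this compact set, $\Phi=1$ on $G$ and $\Phi=0$ on $H$. By Poincar\'e's inequality,
\[\int_{B_r(x)}|\nabla\Phi|^2\,dy\geq c\,r^{d-2}=c\,r^{n-3/2}\]
for small $r$. By Vitali's covering lemma, the set of points with this property has zero $(n-1)$-dimensional Hausdorff measure. Hence $E$ is non-separating.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:generic}]
Fix $x\in S$ and $j\in\mathbb N$. Let $F_{x,j}$ be the set of $h\in C^m(S)$ for which there is a curve $c:(-1/j,1/j)\to S$ with the following properties: $c(0)=x$, $|c'(0)|=1$, and both $c$ and $h\circ c$ extend to holomorphic maps bounded by $j$ on the disk of radius $1/j$. By Montel's theorem $F_{x,j}$ is closed.

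Let $e_x(y)=\exp(-|y-x|^{-2})$, with $e_x(x)=0$. If $P$ is a polynomial and $t\neq0$, then $P+te_x\notin F_{x,j}$. Indeed, $e_x\circ c$ would otherwise be analytic, flat at $0$ and not identically zero. Such functions are dense in $C^m(S)$, so $F_{x,j}$ is nowhere dense.

Normal coordinates near $S$ are analytic. So if $S_h$ contains an analytic arc through $x+h(x)N(x)$, then $h\in F_{x,j}$ for some $j$. It remains to let $x$ range over a countable dense subset of $S$.
\end{proof}

\end{document}
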